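\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{\bf Informational Smallness and the Limits of Ex Post Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ex post incentive compatible allocation of one good among $n$ bidders who are informationally small: no single signal changes any value by more than a factor $e^{\eps}$. For each fixed $\eps$, the share of first-best welfare that can be guaranteed is $\exp(-\sqrt{2\eps\ln n}+O(\ln\ln n))$. An explicit mechanism with random prices attains this rate. The share tends to one if $\eps\ln n\to0$, and to zero if $\eps\ln n/\ln\ln n\to\infty$. Thus every exactly incentive compatible mechanism may waste almost all welfare, even as each bidder's influence on all values vanishes at every signal profile.
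\end{abstract}

\section{Introduction}

Can a good be allocated efficiently when no one's information matters much? With interdependent values and multidimensional signals, full efficiency is generally unattainable (Maskin, 1992; Jehiel and Moldovanu, 2001). Requiring truthfulness whatever the agents believe makes matters worse. In generic public decisions, only constant deterministic rules are ex post implementable (Jehiel, Meyer-ter-Vehn, Moldovanu and Zame, 2006), although private goods leave room for nontrivial ones (Bikhchandani, 2006).

A leading response is that agents in large markets are informationally small. McLean and Postlewaite (2004) use smallness to construct efficient Bayesian auctions. McLean and Postlewaite (2015) use it to obtain efficiency with \emph{approximate} ex post incentive compatibility. These results leave open whether smallness delivers approximate efficiency under \emph{exact} ex post incentive compatibility.

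This paper shows that it does not, and determines the rate of the loss. Our model has one good and $n$ bidders, whose values are known functions of their signals. The only restriction is that changing one signal changes each value, including its holder's, by a factor of at most $e^{\eps}$. We ask for the largest share $\rho(n,\eps)$ of first-best welfare that can be guaranteed in every such environment.

Our first main result, Theorem~\ref{thm:mech}, gives a mechanism in which each bidder faces a random price that depends only on the other reports. Since her own signal is left out of her price, the mechanism must hold back some supply to remain feasible. We choose the price distribution so that each serious contender produces the same guaranteed welfare per unit of supply reserved for her.

Our second main result, Theorem~\ref{thm:limit}, constructs environments in which no mechanism does much better. The bound applies to randomized mechanisms with arbitrary transfers, designed with full knowledge of the value functions and a prior. Together the two theorems give, for fixed $\eps$,
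\[
\rho(n,\eps)=\exp\Big(-\sqrt{2\eps\ln n}+O(\ln\ln n)\Big).
\]
They also show that the critical degree of smallness is $\eps=(\ln n)^{-1+o(1)}$.

The difficulty lies in the second theorem. Each bidder's position in a hierarchy of values must be recorded in the \emph{other} bidders' signals, since her own signal may barely affect it. Yet she must be able to alter the hierarchy on her own, since otherwise incentives would not bind. We reconcile these demands by letting signals record, modulo two, a history of moves in the hierarchy. A conservation law then shows that $m$ bidders acting together can displace no one by more than $m$ levels.

Two extensions follow. Section~\ref{sec:beliefs} proves the impossibility when signals also have little effect on posterior beliefs, in the sense of McLean and Postlewaite (2002). Section~\ref{sec:impartial} removes money. It shows that impartial selection from scores of sensitivity one can require an error of $(1-o(1))\ln n/\ln\ln n$.

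The paper relates to two further literatures. The first studies welfare guarantees with interdependent values. Eden, Feldman, Fiat and Goldner (2018) show that only a $1/n$ share can be guaranteed in general. In their example, one signal moves the rivals' values from almost zero to one. Rescaled to influence $\eps$, it gives a loss of order $\eps$ only. One step of our hierarchy is their example, and our contribution is to stack many steps without accumulating influence. Constant guarantees hold under submodularity over signals (Eden, Feldman, Fiat, Goldner and Karlin, 2019), and Feldman (2026) obtains a logarithmic factor for scalar signals under approximate single crossing. We assume neither condition. Our mechanism computes each bidder's share in a separate market from which her effect on rivals has been removed, an idea used by Eden, Feldman, Mauras and Mohan (2024).

The second literature seeks exact incentives among agents with little influence. Hashimoto (2018) obtains positive results in large markets, and Niemeyer and Preusser (2024) obtain them in allocation with peer information. Our bounds hold uniformly over environments, including those where few bidders are good recipients. The smoothing in our mechanism is a relative of the exponential mechanism of McSherry and Talwar (2007). The device of recording paths modulo two is the homology cover of a graph, used in metric geometry by Arzhantseva, Guentner and \v{S}pakula (2012).

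Section~\ref{sec:model} sets out the model. Sections~\ref{sec:mech} and~\ref{sec:limit} present the guarantee and its limit. Sections~\ref{sec:beliefs} and~\ref{sec:impartial} contain the extensions, and Section~\ref{sec:end} describes what remains unresolved. The proofs are in the Appendix.

\section{Model}\label{sec:model}

One good is to be allocated among bidders $N=\{1,\dots,n\}$, where $n\ge2$. Bidder $i$ privately observes a signal $s_i$ in a finite set $S_i$. Her value is $v_i(s)>0$, where $s\in S:=\prod_iS_i$. The signal sets and value functions form an \emph{environment}, which the designer knows.

\paragraph{Informational smallness:}
For $\eps>0$, an environment is \emph{$\eps$-small} if
\begin{equation}\label{eq:small}
|\ln v_i(s)-\ln v_i(s')|\le\eps
\end{equation}
for every bidder $i$ and all profiles $s,s'$ that differ in one coordinate.

\paragraph{Feasible mechanisms:}
A mechanism specifies winning probabilities $x_i(s)\ge0$, with $\sum_ix_i(s)\le1$, and expected payments $t_i(s)\in\R$. It is \emph{ex post incentive compatible} if
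\begin{equation}
v_i(s)x_i(s)-t_i(s)\ \ge\ v_i(s)x_i(s_i',s_{-i})-t_i(s_i',s_{-i})\tag{IC}
\end{equation}
for all $i$, $s$ and $s_i'$. It is \emph{ex post individually rational} if the left side is always nonnegative. Adding the two constraints between a pair of signals gives
\begin{equation}\label{eq:mon}
v_i(s_i',s_{-i})>v_i(s)\quad\Longrightarrow\quad x_i(s_i',s_{-i})\ge x_i(s).
\end{equation}

\paragraph{Efficiency guarantee:}
The \emph{guarantee} of a mechanism is
\[
\min_{s\in S}\ \frac{\sum_iv_i(s)x_i(s)}{\max_iv_i(s)}.
\]
Let $\rho(n,\eps)$ be the infimum, over $\eps$-small environments with $n$ bidders, of the best guarantee subject to (IC).

We will illustrate the argument with the following example.

\begin{example}\label{ex}
There are $109$ bidders, and one signal can at most double or halve a value, so $\eps=\ln2$. At the profiles of interest, one bidder has value $1$, nine have value about $1/2$, and ninety-nine have value about $1/4$. The signals determine who is who.
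\end{example}

\subsection{Discussion of the Model}

\paragraph{Uniform smallness:}
Condition \eqref{eq:small} is imposed at every profile and on every value. The negative results therefore rely neither on rare events in which a bidder has great influence, nor on a large private component of values. The positive result uses \eqref{eq:small} only for the effect of a signal on other bidders.

\paragraph{Randomization and priors:}
Incentives are evaluated in expectation over the mechanism's lottery, which is the most permissive convention. The guarantee is stated profile by profile, but our upper bound holds for expected welfare under a prior. The same bounds therefore apply to a designer who has a prior and insists on (IC).

\section{An Efficiency Guarantee from Random Prices}\label{sec:mech}

\begin{theorem}\label{thm:mech}
For every $\delta\in(0,1)$, each $\eps$-small environment admits an ex post incentive compatible and individually rational mechanism, with nonnegative payments, whose guarantee is at least
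\[
(1-\delta)\exp\Big(-\eps-\sqrt{2\eps\ln(n/\delta)}\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:mech}. We describe the construction here.

\paragraph{Construction of the shares:}
Fix an increasing function $\psi$. At each profile, reserve the share $\psi(\ln v_i-\lambda)$ for bidder $i$, where $\lambda$ makes the shares sum to one. These shares need not satisfy \eqref{eq:mon}, because $i$'s signal moves $\lambda$ through her rivals' values. We therefore recompute $\lambda$ for bidder $i$, replacing each rival's value by its maximum over $i$'s possible signals. Her resulting share depends on her report only through her own value, and increases with it. It is thus the probability of accepting a random price. The recomputation raises $\lambda$ by at most $\eps$.

\paragraph{Choice of $\psi$:}
A bidder with $\tau=\ln v_i-\lambda$ ties up the share $\psi(\tau)$ and produces welfare at least $e^{\lambda+\tau}\psi(\tau-\eps)$. An adversary would place the bidders where the ratio of the second quantity to the first is lowest. We make that ratio constant by solving
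\[
e^{\tau}\psi(\tau-\eps)=\psi(\tau).
\]
A solution is proportional to $\exp(\tau(\tau+\eps)/2\eps)$. It climbs from about $1/n$ to $1$ as $\tau$ goes from $0$ to about $\sqrt{2\eps\ln n}$. Welfare is then nearly $e^\lambda$ or more, while the highest value is at most about $e^{\lambda+\sqrt{2\eps\ln n}}$.

\section{Necessity of the Efficiency Loss}\label{sec:limit}

The mechanism above makes little use of the value functions. One might hope that a mechanism tailored to them could do far better. The next theorem rules this out.

\begin{theorem}\label{thm:limit}
Let $K\ge1$, and let $n_0,\dots,n_K$ be positive integers with sum at most $n$. For every $\eta>0$, there are an $\eps$-small environment with $n$ bidders and a prior under which the highest value is always $1$, and every mechanism satisfying \textup{(IC)} has expected welfare at most
\begin{equation}\label{eq:bound}
e^{-K\eps}+\sum_{k=0}^{K-1}\big(e^{-k\eps}-e^{-K\eps}\big)\frac{n_k}{n_{k+1}+1}+\eta.
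\end{equation}
The signal sets can be taken to be two-dimensional grids, with all values nondecreasing in all coordinates. Moreover, a bidder's own signal changes the logarithm of her own value by at most $\eta$.
\end{theorem}

The proof is in Appendix~\ref{app:limit}. We explain its two ideas using Example~\ref{ex}, where $(n_0,n_1,n_2)=(1,9,99)$. Call the three groups levels $0$, $1$ and $2$.

\paragraph{Why must the good go to a low-value bidder?}
Suppose that the bidder at level $0$ has another signal that raises her own value slightly and lifts the nine bidders at level $1$ to the same value. By \eqref{eq:mon}, her winning probability cannot fall. At the new profile ten bidders are tied. Suppose further that each of the ten could have produced this very profile, starting from one in which she was alone at the top. All ten winning probabilities must then fit into one unit of supply. On average, level $0$ receives the good with probability at most $1/10$.

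The same reasoning limits level $1$ to probability $9/100$. Welfare is therefore at most about $0.35$. With more levels it can be made as small as we like, although each signal change shifts values by only one level.

\paragraph{Why is no signal influential?}
If a bidder's signal were simply her level, it would have a large effect on her value. We instead describe the changes above as moves in a graph, with each move belonging to one bidder. Her signal lists the moves of hers that have been used an odd number of times.

Suppose that two of the resulting profiles differ only in the signals of a set $J$. Then the corresponding hierarchies are connected by moves of members of $J$ alone. Such moves only exchange members of $J$ who sit at adjacent levels. To travel a long way, a bidder thus needs a member of $J$ at every level on her route. Large changes in value require changes in many signals, and this is exactly the condition for extending the values to an $\eps$-small environment.

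\subsection{Implications of Theorems~\ref{thm:mech} and~\ref{thm:limit}}

Balancing the terms of \eqref{eq:bound} recovers the exponent of Theorem~\ref{thm:mech}, including its constant.

\begin{corollary}\label{cor:rate}
For each $\eps>0$ there are constants $c_\eps,C_\eps>0$ such that, for all $n\ge2$,
\[
c_\eps\,e^{-\sqrt{2\eps\ln n}}\ \le\ \rho(n,\eps)\ \le\ C_\eps\sqrt{\ln n}\;e^{-\sqrt{2\eps\ln n}}.
\]
\end{corollary}

We can also let influence shrink as the market grows.

\begin{corollary}\label{cor:threshold}
If $\eps_n\ln n\to0$, then $\rho(n,\eps_n)\to1$. If $\eps_n\ln n/\ln\ln n\to\infty$, then $\rho(n,\eps_n)\to0$.
\end{corollary}

Both are proved in Appendix~\ref{app:cor}. Influence that decays like any power of $n$ is thus enough for asymptotic efficiency. Influence that decays like $1/\sqrt{\ln n}$ is compatible with the loss of almost all welfare.

\section{Smallness in Terms of Beliefs}\label{sec:beliefs}

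McLean and Postlewaite (2002) measure influence through beliefs. Let $\theta$ be a state in a finite set, drawn jointly with the signals, and let $\pi_s$ be the posterior over states at profile $s$. The \emph{informational size} of bidder $i$ is the least $\nu\ge0$ such that, for all $s_i$ and $s_i'$,
\[
\Pr\Big(\big\|\pi_{(s_i,\tilde s_{-i})}-\pi_{(s_i',\tilde s_{-i})}\big\|_1>\nu\ \Big|\ \tilde s_i=s_i\Big)\le\nu.
\]
This condition concerns the entire joint posterior, so it does not follow from a bound on each expected value. Our construction can meet both requirements at once.

\begin{theorem}\label{thm:beliefs}
For all large $n$, there is a full-support distribution of signals and a state $\theta\in\{0,1\}^n$, with values $v_i(s)=\mathbb E[\theta_i\mid s]$, such that:
\begin{enumerate}
\item every bidder has informational size $O(\ln\ln n/\ln n)$;
\item at every profile, changing one signal changes each value by $O(\ln\ln n/\ln n)$;
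\item $\mathbb E[\max_iv_i(s)]\to1$, while the highest expected welfare subject to \textup{(IC)} tends to $0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:beliefs}. The state is essentially a random cutoff in the hierarchy, above which everyone values the good at one. A move between adjacent levels matters only if the cutoff falls near those levels, which is unlikely when there are many levels.

\section{Selection without Money}\label{sec:impartial}

Suppose now that agents file reports about one another, and that at most one agent is to be selected. Agent $i$ has a score $\sigma_i(s_{-i})$ determined by the others' reports. The scores have \emph{sensitivity one} if changing one report changes each score by at most one. A selection rule $x$ is \emph{impartial} if $x_i$ does not depend on $s_i$ (Alon, Fischer, Procaccia and Tennenholtz, 2011; Holzman and Moulin, 2013). As in Caragiannis, Christodoulou and Protopapas (2022), we measure error by the shortfall from the highest score.

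\begin{theorem}\label{thm:impartial}
There is a constant $C$ such that the following hold for large $n$.
\begin{enumerate}
\item For any scores of sensitivity one, some impartial rule selects, at every profile and with probability at least $0.9$, an agent within $C\ln n$ of the highest score.
\item There are nonnegative scores of sensitivity one such that every impartial rule has a profile at which the highest score is $(1-o(1))\ln n/\ln\ln n$, yet an agent with positive score is selected with probability $o(1)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:impartial}. The scores in the second part are not sums of votes, so the lower bound does not apply to nomination graphs. It does show that an error of smaller order for such graphs would have to rest on more than their bounded sensitivity.

\section{Concluding Remarks}\label{sec:end}

Informational smallness does not by itself reconcile exact ex post incentives with approximate efficiency. What matters is how influence compares with the reciprocal of $\ln n$. For fixed influence, we have identified the exponent of the unavoidable loss and a mechanism that attains it.

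Our results fall short of a complete characterization in two respects. First, the bounds of Corollary~\ref{cor:rate} differ by a factor of order $\sqrt{\ln n}$, and the thresholds of Corollary~\ref{cor:threshold} differ by a factor $\ln\ln n$. We do not know which side is tight. Second, the construction needs two-dimensional signals to keep values monotone. It says nothing about monotone values with scalar signals, where the order structure may allow much better mechanisms.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alon, N., F. Fischer, A. Procaccia and M. Tennenholtz (2011). Sum of us: Strategyproof selection from the selectors. \emph{Proceedings of TARK}.
\item Arzhantseva, G., E. Guentner and J. \v{S}pakula (2012). Coarse non-amenability and coarse embeddings. \emph{Geometric and Functional Analysis} 22.
\item Bikhchandani, S. (2006). Ex post implementation in environments with private goods. \emph{Theoretical Economics} 1.
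\item Caragiannis, I., G. Christodoulou and N. Protopapas (2022). Impartial selection with additive approximation guarantees. \emph{Theory of Computing Systems} 66.
\item Eden, A., M. Feldman, A. Fiat and K. Goldner (2018). Interdependent values without single-crossing. \emph{Proceedings of EC}.
\item Eden, A., M. Feldman, A. Fiat, K. Goldner and A. Karlin (2019). Combinatorial auctions with interdependent valuations: SOS to the rescue. \emph{Proceedings of EC}.
\item Eden, A., M. Feldman, S. Mauras and D. Mohan (2024). Private interdependent valuations: New bounds for single-item auctions and matroids. \emph{Proceedings of EC}.
\item Feldman, M. (2026). When your signal matters to a rival: Truthful auctions with interdependent values. arXiv:2612.01633.
\item Hashimoto, T. (2018). The generalized random priority mechanism with budgets. \emph{Journal of Economic Theory} 177.
\item Holzman, R. and H. Moulin (2013). Impartial nominations for a prize. \emph{Econometrica} 81.
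\item Jehiel, P., M. Meyer-ter-Vehn, B. Moldovanu and W. Zame (2006). The limits of ex post implementation. \emph{Econometrica} 74.
\item Jehiel, P. and B. Moldovanu (2001). Efficient design with interdependent valuations. \emph{Econometrica} 69.
\item Maskin, E. (1992). Auctions and privatization. In H. Siebert (ed.), \emph{Privatization}.
\item McLean, R. and A. Postlewaite (2002). Informational size and incentive compatibility. \emph{Econometrica} 70.
\item McLean, R. and A. Postlewaite (2004). Informational size and efficient auctions. \emph{Review of Economic Studies} 71.
\item McLean, R. and A. Postlewaite (2015). Implementation with interdependent valuations. \emph{Theoretical Economics} 10.
\item McShane, E. (1934). Extension of range of functions. \emph{Bulletin of the American Mathematical Society} 40.
\item McSherry, F. and K. Talwar (2007). Mechanism design via differential privacy. \emph{Proceedings of FOCS}.
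\item Niemeyer, A. and J. Preusser (2024). Optimal allocation with peer information. Working paper.
\end{list}}

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Theorem~\ref{thm:mech}}\label{app:mech}

\paragraph{Construction.}
Let $c=\delta e^{-\eps}/n$, and define
\[
\psi(\tau)=
\begin{cases}
c\,e^{\tau}&\text{if }\tau\le0,\\[2pt]
c\,\exp\big(\tau(\tau+\eps)/(2\eps)\big)&\text{if }\tau\ge0.
\end{cases}
\]
This is a continuous increasing bijection from $\R$ to $(0,\infty)$. It satisfies
\begin{equation}\label{eq:psi}
\psi(\eps)=\delta/n,\qquad e^\tau\psi(\tau-\eps)=\psi(\tau)\quad\text{for }\tau\ge\eps.
\end{equation}
For $a\in\R^n$, let $\Lambda(a)$ be the unique solution $\lambda$ of $\sum_j\psi(a_j-\lambda)=1$. The function $\Lambda$ is continuous and increasing in each coordinate. Adding a constant to all coordinates adds the same constant to $\Lambda$.

Fix $i$ and $s_{-i}$. For $j\ne i$, put $a^i_j=\max_{s_i'}\ln v_j(s_i',s_{-i})$. For $p>0$, put $\lambda_i(p)=\Lambda(\ln p,a^i_{-i})$ and
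\[
G_i(p)=\psi\big(\ln p-\lambda_i(p)\big)=1-\sum_{j\ne i}\psi\big(a^i_j-\lambda_i(p)\big).
\]
The second expression shows that $G_i$ is continuous and increasing. As $p\to0$, $\lambda_i(p)$ stays bounded below, so $G_i(p)\to0$. As $p\to\infty$, $\lambda_i(p)\to\infty$, so $G_i(p)\to1$. Hence $G_i$ is a distribution function on $(0,\infty)$ that depends only on $s_{-i}$. Set
\[
x_i(s)=G_i(v_i(s)),\qquad t_i(s)=\int_0^{v_i(s)}p\,dG_i(p).
\]

\paragraph{Incentives.}
At profile $s$, reporting $s_i'$ yields
\[
\int_0^{v_i(s_i',s_{-i})}\big(v_i(s)-p\big)\,dG_i(p).
\]
This is maximized at $s_i'=s_i$, where it is nonnegative.

\paragraph{Feasibility.}
Fix $s$. Let $\lambda=\Lambda(\ln v_1(s),\dots,\ln v_n(s))$ and $\tau_i=\ln v_i(s)-\lambda$. By \eqref{eq:small}, we have $\ln v_j(s)\le a^i_j\le\ln v_j(s)+\eps$. Thus $\lambda\le\lambda_i(v_i(s))\le\lambda+\eps$, and
\[
\psi(\tau_i-\eps)\le x_i(s)\le\psi(\tau_i).
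\]
In particular, $\sum_ix_i(s)\le\sum_i\psi(\tau_i)=1$.

\paragraph{Welfare.}
By \eqref{eq:psi},
\[
\sum_iv_i(s)x_i(s)\ \ge\ e^\lambda\sum_{i:\tau_i\ge\eps}e^{\tau_i}\psi(\tau_i-\eps)\ =\ e^\lambda\sum_{i:\tau_i\ge\eps}\psi(\tau_i)\ \ge\ (1-\delta)e^\lambda.
\]
Let $r=\sqrt{2\eps\ln(n/\delta)}$. Then $\psi(r+\eps)\ge c\exp(r^2/(2\eps)+\eps)=1$. Since $\psi(\tau_i)\le1$ for all $i$, it follows that $\max_iv_i(s)\le e^{\lambda+r+\eps}$. Dividing gives the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

Increasing $n_K$ only lowers \eqref{eq:bound}, so assume $\sum_kn_k=n$. The construction has a parameter $\kappa\in(0,1]$.

\paragraph{The graph of hierarchies.}
A vector $d\in\{0,\dots,K\}^N$ assigns a level to each bidder. Call it \emph{full} if exactly $n_k$ bidders are at level $k$, for each $k$. For $k<K$, call it \emph{$k$-vacant} if it results from a full vector by moving one bidder from level $k$ to level $k+1$. The level counts of a vacant vector determine $k$.

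Join each full vector $g$ to the vector obtained by increasing $g_j$ by one, for each $j$ with $g_j<K$. Give this edge the \emph{label} $j$. Fix a full vector $o$, and let $\Gamma$ be its connected component. The graph $\Gamma$ is bipartite between full and vacant vertices, and has the following two properties.
\begin{itemize}
\item A full vertex has $n_k$ edges to $k$-vacant vertices, one for each bidder at level $k$.
\item A $k$-vacant vertex has $n_{k+1}+1$ edges, one for each bidder at level $k+1$. In particular, their labels are distinct.
\end{itemize}
For each vertex $d$, define
\[
u_i(d)=
\begin{cases}
-\kappa d_i+1&\text{if $d$ is $k$-vacant and $d_i=k+1$, for some $k$,}\\
-\kappa d_i&\text{otherwise.}
\end{cases}
\]
If an edge labelled $j$ joins a full vertex $g$ to a vacant vertex $h$, then
\begin{equation}\label{eq:own}
u_j(h)=u_j(g)+(1-\kappa).
\end{equation}

\begin{lemma}\label{lem:confine}
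If $d$ and $d'$ are joined by a path whose labels lie in $J\subseteq N$, then for every $i$,
\[
|u_i(d)-u_i(d')|\ \le\ |J\setminus\{i\}|+(1-\kappa)\mathbf 1\{i\in J\}.
\]
\end{lemma}

\begin{proof}
We may assume that the path has an edge. Then $J\ne\emptyset$, and the path contains a full vertex. If $i\notin J$, her level is constant along the path, so $u_i$ varies by at most $1\le|J|$.

Suppose $i\in J$. Two successive full vertices on the path share a $k$-vacant neighbor, for some $k$. They therefore differ by exchanging the levels $k$ and $k+1$ of two members of $J$. Hence the set $L$ of levels occupied by $J$ is the same at all full vertices of the path.

Let $\{a,\dots,b\}$ be the maximal run of consecutive integers in $L$ that contains $i$'s level at the first full vertex. Bidder $i$ only moves between adjacent elements of $L$, so her level lies in this run at every full vertex. Also $b-a\le|J|-1$.

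Now consider a $k$-vacant vertex $h$ on the path. It is adjacent on the path to a full vertex $g$, through an edge whose label $j\in J$ has $g_j=k$. Thus $k\in L$. If $h_i\ne k+1$, then $u_i(h)=u_i(g)$. If $h_i=k+1$, then $g_i\in\{k,k+1\}$, so $k\in\{a,\dots,b\}$, and $u_i(h)=-\kappa k+(1-\kappa)$.

Along the whole path, therefore, $u_i$ lies in $[-\kappa b,\,-\kappa a+1-\kappa]$. This interval has length at most $|J|-1+(1-\kappa)$.
\end{proof}

\paragraph{Signals.}
Let $E_i$ be the set of edges of $\Gamma$ labelled $i$. A \emph{record} for bidder $i$ is a subset of $E_i$. Since the sets $E_i$ partition the edges, a profile $s$ of records is the same thing as a set of edges. Write $\partial s$ for the set of vertices that meet an odd number of edges of $s$. With $\triangle$ denoting symmetric difference, $\partial(s\triangle s')=\partial s\,\triangle\,\partial s'$. For each vertex $d$, let
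\[
T_d=\big\{s:\partial s=\{o\}\triangle\{d\}\big\},\qquad T=\bigcup_dT_d.
\]
The sets $T_d$ are disjoint. Each contains the edge set of a path from $o$ to $d$, and so is a coset of $T_o$. They thus have the same size. For $s\in T_d$, write $u_i(s)=u_i(d)$.

Suppose that $s\in T_d$ and $s'\in T_{d'}$ differ only in the records of the bidders in $J$, and that $d\ne d'$. The edge set $s\triangle s'$ has all its labels in $J$, and its only vertices of odd degree are $d$ and $d'$. Every component of a graph has an even number of odd-degree vertices. Hence $s\triangle s'$ contains a path from $d$ to $d'$. Lemma~\ref{lem:confine} gives
\begin{equation}\label{eq:lip}
|u_i(s)-u_i(s')|\ \le\ \#\{j\ne i:s_j\ne s_j'\}+(1-\kappa)\mathbf 1\{s_i\ne s_i'\}
\end{equation}
for all $s,s'\in T$. The case $d=d'$ is immediate.

Number bidder $i$'s records $1,\dots,m_i$. Let $S_i=\{1,\dots,m_i\}^2$, ordered coordinatewise, and identify record $r$ with the point $(r,m_i+1-r)$. Distinct records are then incomparable.

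\paragraph{Values.}
We use a monotone form of the extension formula of McShane (1934). For $s\in S$, define
\[
U_i(s)=\max_{s'\in T}\Big[u_i(s')-\#\{j\ne i:s_j\not\ge s_j'\}-(1-\kappa)\mathbf 1\{s_i\not\ge s_i'\}\Big].
\]
Each expression in brackets is nondecreasing in $s$. It changes by at most $1$ when one rival's signal changes, and by at most $1-\kappa$ when $s_i$ changes. The maximum $U_i$ inherits these three properties. For $s\in T$, the relation $s_j\not\ge s'_j$ is equivalent to $s_j\ne s_j'$. By \eqref{eq:lip}, the maximum is then attained at $s'=s$, so $U_i=u_i$ on $T$.

Set $v_i=\exp(\eps U_i)$. This environment is $\eps$-small and monotone. A bidder's own signal changes $\ln v_i$ by at most $(1-\kappa)\eps$.

\paragraph{The prior.}
Let $\mu$ be uniform on the union of the sets $T_g$ with $g$ full. Under $\mu$, a bidder at level $k$ has value $e^{-\kappa k\eps}$, so the highest value is $1$.

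For an edge $e=\{g,h\}$ labelled $j$, the map $s\mapsto s\triangle\{e\}$ is a bijection from $T_g$ to $T_h$ that changes only $j$'s signal. Call an allocation rule \emph{edge monotone} if $x_j(s)\le x_j(s\triangle\{e\})$ for every such edge with $g$ full, and every $s\in T_g$.

\begin{lemma}\label{lem:count}
Under $\mu$, an edge monotone rule gives the good to a bidder at level $k<K$ with probability $q_k\le n_k/(n_{k+1}+1)$.
\end{lemma}

\begin{proof}
Let $\bar x_j(d)$ be the average of $x_j$ over $T_d$. Then $\sum_j\bar x_j(d)\le1$. Also $\bar x_j(g)\le\bar x_j(h)$ along each edge labelled $j$ from a full $g$ to a vacant $h$.

Let $F$ and $H_k$ be the sets of full and $k$-vacant vertices. Counting the edges between them gives $|F|\,n_k=|H_k|(n_{k+1}+1)$. Summing over the same edges, and using that the labels at each vacant vertex are distinct, we obtain
\[
|F|\,q_k=\sum_{g\in F}\ \sum_{j:g_j=k}\bar x_j(g)\ \le\ \sum_{h\in H_k}\ \sum_{j:h_j=k+1}\bar x_j(h)\ \le\ |H_k|.\qedhere
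\]
\end{proof}

\paragraph{Conclusion.}
Take $\kappa<1$. By \eqref{eq:own} and \eqref{eq:mon}, every mechanism satisfying (IC) is edge monotone. Level $K$ receives the good with probability at most $1-\sum_{k<K}q_k$. By Lemma~\ref{lem:count}, expected welfare is at most
\[
e^{-\kappa K\eps}+\sum_{k<K}\big(e^{-\kappa k\eps}-e^{-\kappa K\eps}\big)\frac{n_k}{n_{k+1}+1}.
\]
For $\kappa$ close enough to $1$, this is at most \eqref{eq:bound}, and $(1-\kappa)\eps\le\eta$.\qed

\subsection{Proofs of Corollaries~\ref{cor:rate} and~\ref{cor:threshold}}\label{app:cor}

\paragraph{Corollary~\ref{cor:rate}.}
For the lower bound, take $\delta=1/2$ in Theorem~\ref{thm:mech}, and use $\sqrt{\ln(2n)}\le\sqrt{\ln n}+\sqrt{\ln2}$.

For the upper bound, it suffices to consider large $n$. Let $K$ be the largest integer with
\[
e^{\eps K(K+1)/2}\le(1-e^{-\eps})n.
\]
Then $K=\sqrt{2\ln n/\eps}+O_\eps(1)$. Put $y_k=\exp\big(\eps\sum_{l=0}^{k-1}(K-l)\big)$ and $n_k=\lfloor y_k\rfloor\ge1$. Since $y_k\le e^{-\eps(K-k)}y_K$, we have $\sum_kn_k\le y_K/(1-e^{-\eps})\le n$. Moreover,
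\[
\frac{n_k}{n_{k+1}+1}\le\frac{y_k}{y_{k+1}}=e^{-\eps(K-k)}.
\]
Letting $\eta\to0$ in Theorem~\ref{thm:limit} gives $\rho(n,\eps)\le(K+1)e^{-K\eps}$, as required.\qed

\paragraph{Corollary~\ref{cor:threshold}.}
For the first claim, take $\delta=1/n$ in Theorem~\ref{thm:mech}. For the second, choose
\begin{equation}\label{eq:param}
R=\lceil\ln n\rceil,\qquad K=\lfloor\ln n/\ln R\rfloor-1,\qquad n_k=R^k.
\end{equation}
For large $n$, we have $\sum_kn_k\le R^{K+1}\le n$. Also $K=(1-o(1))\ln n/\ln\ln n$ and $K/R\to0$. Theorem~\ref{thm:limit} gives $\rho(n,\eps_n)\le e^{-K\eps_n}+K/R\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:beliefs}}\label{app:beliefs}

Use the construction of Appendix~\ref{app:limit} with the parameters \eqref{eq:param} and $\kappa=1-1/K$. Restrict each $S_i$ to the signals that occur in some profile of $T$. Let $\gamma=2/(K+1)$, and define
\[
z_i(s)=\frac{\min\{\max\{K+U_i(s),0\},\,K+1\}}{K+1},\qquad v_i(s)=(1-\gamma)z_i(s)+\frac\gamma2.
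\]
The truncation is inactive on $T$. One signal changes $z_i$ by at most $\gamma/2$, which proves part~2.

\paragraph{Posteriors.}
Let $\xi$ be uniform on $[0,1]$, and let $\beta_s$ be the law of $(\mathbf 1\{\xi\le z_i(s)\})_{i\in N}$. If $s\notin T$ differs in one coordinate from a profile in $T$, let $\hat s$ be one such profile. Otherwise let $\hat s=s$. Let $\alpha_s$ be the law of independent Bernoulli variables with means
\[
\frac12+\frac{1-\gamma}{\gamma}\big(z_i(s)-z_i(\hat s)\big)\in(0,1).
\]
Set $\pi_s=(1-\gamma)\beta_{\hat s}+\gamma\alpha_s$. This distribution has full support, and its $i$-th mean is $v_i(s)$.

Suppose that $s\in T$ and that $s'$ differs from $s$ in one coordinate. Then $\hat s'\in T$ differs from $s$ on a set $J$ with $|J|\le2$. The corresponding vertices of $\Gamma$ are joined by a possibly empty path with labels in $J$. Couple $\beta_s$ and $\beta_{\hat s'}$ through the same $\xi$. The two states differ only if $\xi$ lies between $z_i(s)$ and $z_i(\hat s')$ for some $i$.

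For each $i\in J$, this interval has length at most $2/(K+1)$, by \eqref{eq:lip}. A bidder $i\notin J$ has the same level at both vertices. Her interval is therefore nontrivial only if one of the vertices is $k$-vacant and her level is $k+1$. It then has length $1/(K+1)$ and depends only on $k$. Thus the bidders outside $J$ contribute at most two intervals in total.

The states consequently differ with probability at most $6/(K+1)$, and
\begin{equation}\label{eq:post}
\|\pi_s-\pi_{s'}\|_1\le\frac{12}{K+1}+2\gamma=\frac{16}{K+1}.
\end{equation}

\paragraph{The prior.}
Give weight $1$ to each profile in the support of $\mu$, weight $\zeta$ to every other profile in $T$, and weight $\zeta^2$ to each profile outside $T$, where $\zeta\in(0,1)$. Normalize these weights, and draw $\theta$ from $\pi_s$.

Every signal occurs in $T$. Conditional on any signal, the probability that $s\notin T$ is therefore at most $\zeta|S|$. Choose $\zeta$ so that $\zeta|S|\le1/(K+1)$. By \eqref{eq:post}, informational size is then at most $16/(K+1)$, proving part~1.

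\paragraph{Welfare.}
The support of $\mu$ has probability at least $1-1/(K+1)$, and the prior conditional on it is $\mu$. There, the highest value is at least $(1-\gamma)K/(K+1)$, and a bidder at level $K$ has value at most $2/(K+1)$. By \eqref{eq:own} and \eqref{eq:mon}, (IC) again implies edge monotonicity. All values are at most $1$, so Lemma~\ref{lem:count} bounds expected welfare by $3/(K+1)+K/R$. This tends to $0$, proving part~3.\qed

\subsection{Proof of Theorem~\ref{thm:impartial}}\label{app:impartial}

\paragraph{Part 1.}
Apply the allocation rule of Theorem~\ref{thm:mech} to the values $v_i=e^{\eps\sigma_i}$, with $\delta=1/n$ and $\eps=1/(C\ln n)$. Neither $G_i$ nor $v_i$ depends on $s_i$, so the rule is impartial. For a large enough constant $C$ and all large $n$, its guarantee is at least $0.95$.

Let $q$ be the probability that the rule selects nobody, or selects an agent more than $1/\eps$ below the highest score. Then $0.95\le1-q+q/e$, so $q<0.1$.

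\paragraph{Part 2.}
Use the construction of Appendix~\ref{app:limit} with the parameters \eqref{eq:param} and $\kappa=1$. Then $U_i$ does not depend on $s_i$. The scores $\sigma_i=\max\{K+U_i,0\}$ are nonnegative and have sensitivity one. On the support of $\mu$, an agent at level $k$ has score $K-k$.

Every impartial rule is edge monotone. By Lemma~\ref{lem:count}, it selects an agent with positive score with probability at most $K/R$ under $\mu$. The same bound therefore holds at some profile in the support of $\mu$, where the highest score is $K$.\qed

\end{document}
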